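\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\D}{\mathbb{D}}
\newcommand{\CC}{\overline{\mathbb{C}}}
\newcommand{\RR}{\overline{\mathbb{R}^3}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\sg}{\sigma}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tF}{\widetilde{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newenvironment{parts}{\begin{list}{}{\setlength\leftmargin{.3in}}}{\end{list}}

\title{Sharp Ahlfors-Weill Extensions and Conformal Extensions for Minimal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chuaqui, Duren and Osgood carried the Ahlfors-Weill extension over to conformal parametrizations of minimal disks. We show that their extension is $\frac{1+t}{1-t}$-quasiconformal, exactly as in the plane. The constant is sharp, no condition on the gradient of the conformal factor is needed, and the curvature hypothesis can be weakened. We then show that the least dilatation among all extensions is $1$. Every conformal minimal immersion of the disk that is continuous and injective up to the boundary extends to an embedding of the Riemann sphere that is real-analytic and conformal off the unit circle. Under the Ahlfors-Weill condition this embedding can be taken to be the restriction of a quasiconformal mapping of space, with dilatation depending only on $t$.
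\end{abstract}

\maketitle

\section{Introduction}

Bounds on the Schwarzian derivative
\[
Sf=\left(\frac{f''}{f'}\right)'-\frac12\left(\frac{f''}{f'}\right)^2
\]
control both the injectivity of an analytic function and the possibility of extending it. The model for this paper is the following result of Nehari \cite{nehari} and of Ahlfors and Weill \cite{aw}.

\begin{theorem}\label{thm:plane}
Suppose $f$ is analytic in the unit disk $\D$, with $f'\ne0$ and $|Sf(z)|\le 2t(1-|z|^2)^{-2}$.
\begin{parts}
\item[(a)] If $t\le1$ then $f$ is injective.
\item[(b)] If $t<1$ then $f$ extends to a $\frac{1+t}{1-t}$-quasiconformal mapping of $\CC$.
\end{parts}
\end{theorem}

The extension in (b) is explicit, and the modulus of its Beltrami coefficient at $1/\bar z$ is $\frac12(1-|z|^2)^2|Sf(z)|$.

Chuaqui, Duren and Osgood found a version of this theory for minimal surfaces. Let $f=h+\bar g$ be harmonic in $\D$, with $e^\sg=|h'|+|g'|>0$ and with $h'g'$ the square of an analytic function. Its Weierstrass-Enneper lift $\tf\colon\D\to\mathbb{R}^3$ is a conformal harmonic immersion with induced metric $e^{2\sg}|dz|^2$. All conformal harmonic immersions of $\D$ arise in this way, up to translation, and we call them simply \emph{lifts}. We do not require $f$ to be locally injective. The Gauss curvature of $\Sigma=\tf(\D)$ and the Schwarzian of $f$ are
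\[
K=-e^{-2\sg}\Delta\sg\le0,\qquad \Sch f=2(\sg_{zz}-\sg_z^2).
\]
Put
\begin{equation}\label{eq:R}
\lambda=\frac1{1-|z|^2},\qquad a=\bar z\lambda-\sg_z,\qquad \mathcal R=\tf+\frac{\tf_z}{a}+\frac{\tf_{\bar z}}{\bar a},
\end{equation}
with $\mathcal R=\infty$ where $a=0$. The point $\mathcal R(z)\in\RR=\mathbb{R}^3\cup\{\infty\}$ is the reflection of $\tf(z)$ constructed in \cite{cdo:aw}, and the extension studied there is
\[
\tF(z)=\begin{cases}\tf(z),& z\in\overline\D,\\ \mathcal R(1/\bar z),& z\in\CC\setminus\overline\D.\end{cases}
\]
Continuity is always understood in the spherical metric. We shall use the following results, from \cite[Theorems 1--3]{cdo:lift}, \cite[Theorem 2]{cdo:aw} and \cite[Theorem 2 and \S3.1]{cdo:space}.

\begin{theorem}[Chuaqui, Duren, Osgood]\label{thm:cdo}
Let $0\le t\le1$, and let $\tf$ be a lift with
\begin{equation}\label{eq:cdo}
|\Sch f|+e^{2\sg}|K|\le\frac{2t}{(1-|z|^2)^2},\qquad z\in\D.
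\end{equation}
Then $\tf$ is injective and extends continuously to $\overline\D$. It is injective on $\overline\D$ if $t<1$. Whenever it is injective on $\overline\D$, the mapping $\tF$ is continuous and injective on $\CC$ and extends to a homeomorphism of $\RR$. For $t<1$ this homeomorphism is $k(t)$-quasiconformal.
\end{theorem}

Let $M\ge m$ be the largest and smallest stretchings of the differential of a mapping from $\CC$ into $\RR$. As in \cite{cdo:aw}, a continuous injective extension of $\tf$ to $\CC$, smooth off $\partial\D$, is called \emph{$A$-quasiconformal} if $M/m\le A$ off $\partial\D$. We write
\[
\mu_{\tF}=\frac{M-m}{M+m}
\]
for the quantity that corresponds to the modulus of the Beltrami coefficient of $\tF$.

The main theorem of \cite{cdo:aw} bounds $M/m$ for $\tF$ under \eqref{eq:cdo}, with $t<1$, and the further assumption
\begin{equation}\label{eq:grad}
\|\nabla\sg\|\le\frac{C}{1-|z|^2}.
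\end{equation}
The bound exceeds $\frac{1+t}{1-t}$ by a term of order $\sqrt t/(1-t)$ that depends on $C$. The later paper \cite{cdo:space} does without \eqref{eq:grad}, but it too recovers the classical constant only when $f$ is analytic. Homeomorphic extensions under more general injectivity criteria were given by Chuaqui \cite{chuaqui}.

Our first result says that the curvature of $\Sigma$ costs nothing in the dilatation of $\tF$. Its hypothesis is weaker than \eqref{eq:cdo} when $t<1$, and is the same when $t=1$.

\begin{theorem}\label{thm:sharp}
Let $0\le t\le1$, and let $\tf$ be a lift with
\begin{equation}\label{eq:hyp}
|\Sch f|+\frac{1+t}2\,e^{2\sg}|K|\le\frac{2t}{(1-|z|^2)^2},\qquad z\in\D.
\end{equation}
\begin{parts}
\item[(a)] For every $z\in\D$,
\[
\mu_{\tF}(1/\bar z)\le\frac12(1-|z|^2)^2\Big\{|\Sch f(z)|+\frac{1+t}2\,e^{2\sg(z)}|K(\tf(z))|\Big\}.
\]
\item[(b)] If $t<1$ then $\tF$ is a $\frac{1+t}{1-t}$-quasiconformal extension of $\tf$ to $\CC$.
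\item[(c)] For each $t\in(0,1)$ the constant in {\rm(b)} is best possible, even among nonplanar surfaces satisfying \eqref{eq:cdo}. Moreover, {\rm(b)} becomes false if the coefficient $\frac{1+t}2$ in \eqref{eq:hyp} is replaced by any number less than $\frac12$.
\end{parts}
\end{theorem}

This determines the best bound for the particular extension $\tF$, and it leaves the question of the best bound over all extensions. In the plane a conformal extension exists only for M\"obius transformations. In space the answer is very different, and it needs no bound on the Schwarzian.

\begin{theorem}\label{thm:conformal}
Let $\tf$ be a lift that extends continuously and injectively to $\overline\D$.
\begin{parts}
\item[(a)] There is a continuous injective extension $G\colon\CC\to\RR$ of $\tf$ that is a real-analytic conformal immersion on $\CC\setminus\partial\D$.
\item[(b)] If $\tf$ extends to a homeomorphism of $\RR$, then $G$ can be chosen to do so. If $\tf$ extends to a $k$-quasiconformal homeomorphism of $\RR$, then $G$ can be chosen to extend to a $k'$-quasiconformal one, where $k'$ depends only on $k$.
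\end{parts}
\end{theorem}

The hypothesis of (a) is clearly necessary. It holds for every nonextremal lift covered by the general injectivity criterion of \cite{cdo:lift}. Combining (b) with Theorem \ref{thm:cdo} gives:

\begin{corollary}
If $\tf$ satisfies \eqref{eq:cdo} with $t<1$, then it extends to a $k'(t)$-quasiconformal homeomorphism of $\RR$ whose restriction to $\CC\setminus\partial\D$ is real-analytic and conformal. If $t=1$ and $\tf$ is injective on $\overline\D$, it extends to a homeomorphism of $\RR$ with such a restriction.
\end{corollary}

The sheet that $G$ attaches to $\Sigma$ is a finely corrugated surface lying just to one side of $\Sigma$. Corrugations go back to Nash \cite{nash} and Kuiper \cite{kuiper}. The idea of deforming a surface in the normal direction, and then reaching a prescribed conformal type by a fixed point theorem in Teichm\"uller space, is due to Garsia \cite{garsia}; see also R\"uedy \cite{ruedy} and Ko \cite{ko}. Here the whole boundary correspondence must be matched, so the fixed point is taken in the universal Teichm\"uller space. We also need real-analyticity and uniform estimates up to a boundary that may be fractal.

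\medskip

Section \ref{sec:gradient} contains two lemmas on the reflection, from which Theorem \ref{thm:sharp} is deduced in Section \ref{sec:sharp}. In Section \ref{sec:corrugations} we construct a collar about $\Sigma$ and a family of corrugated surfaces inside it. In Section \ref{sec:conformal} one member of the family is selected to define $G$, and in Section \ref{sec:space} we extend $G$ to space.

\section{Two Lemmas on the Gradient and the Reflection}\label{sec:gradient}

We measure the Schwarzian, the curvature and the function $a$ against the Poincar\'e metric $\lambda|dz|$ by setting
\[
\beta=\frac{|\Sch f|}{2\lambda^2},\qquad \kappa=\frac{\sg_{z\bar z}}{\lambda^2}=\frac{e^{2\sg}|K|}{4\lambda^2},\qquad \omega=\frac{|a|}{\lambda}.
\]
Thus $\omega$ is the hyperbolic norm of the gradient of $\log u$, where $u=(\lambda e^{-\sg})^{1/2}$ is the auxiliary function of \cite{cdo:aw}. Since $\lambda_z=\bar z\lambda^2$ and $\bar z\lambda=a+\sg_z$, differentiation gives
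\begin{equation}\label{eq:a}
a_z=a^2+2a\sg_z-\tfrac12\Sch f,\qquad a_{\bar z}=\lambda^2(1-\kappa).
\end{equation}

For analytic $f$ the first lemma is an inequality of Pommerenke \cite{pommerenke}. For lifts it should be compared with the estimates in \cite{cdo:space}. What matters for us is the precise constant.

\begin{lemma}\label{lem:gradient}
If $\beta\le t$ in $\D$, then $\omega^2\le1+t$ in $\D$.
\end{lemma}

\begin{proof}
Where $a\ne0$, let $v=\bar a/|a|$ and $D_v=v\partial_z+\bar v\partial_{\bar z}$. By \eqref{eq:a},
\[
D_v\log|a|=|a|+2\Re(v\sg_z)+\frac{\lambda^2(1-\kappa)-\frac12\Re(v^2\Sch f)}{|a|},\qquad D_v\log\lambda=2|a|+2\Re(v\sg_z).
\]
Subtracting, and using $\kappa\ge0$, we get
\[
\lambda^{-1}D_v\omega=1-\kappa-\frac{\Re(v^2\Sch f)}{2\lambda^2}-\omega^2\le1+t-\omega^2.
\]
Suppose $\omega(z_0)^2>1+t$, and follow the integral curve of $-v/\lambda$ from $z_0$. Along it $\omega'\ge\omega^2-(1+t)$, so $\omega$ increases and the curve stays away from the zeros of $a$. It has unit hyperbolic speed, so it exists for all positive time. But the differential inequality forces $\omega$ to become infinite in finite time, a contradiction.
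\end{proof}

In particular, \eqref{eq:grad} holds automatically with $C=2+2\sqrt{1+t}$.

Let $N$ be a unit normal field along $\tf$. Conformality and harmonicity give
\begin{equation}\label{eq:gauss}
\tf_{z\bar z}=0,\qquad \tf_{zz}=2\sg_z\tf_z+qN,\qquad |q|^2=e^{2\sg}\sg_{z\bar z}.
\end{equation}
The last identity follows by applying $\partial_z\partial_{\bar z}$ to $\|\tf_z\|^2=\frac12e^{2\sg}$. The next lemma is a complex form of the calculation in \cite[\S5]{cdo:aw}, extended to the points where $\mathcal R=\infty$.

\begin{lemma}\label{lem:metric}
Suppose $\kappa<1$ in $\D$. At each point of $\D$ the pullback of the spherical metric by $\mathcal R$ is a positive multiple of the quadratic form
\begin{equation}\label{eq:Q}
\mathcal Q(v)=\Big|(1-\kappa)\bar v-\frac{\Sch f}{2\lambda^2}\,v\Big|^2+\frac{4\,\{\Re(q\bar av)\}^2}{\lambda^4e^{2\sg}},\qquad v\in\mathbb C.
\end{equation}
\end{lemma}

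\begin{proof}
Where $a\ne0$, equations \eqref{eq:R}, \eqref{eq:a} and \eqref{eq:gauss} give
\[
\mathcal R_z=\frac{\Sch f}{2a^2}\,\tf_z-\frac{\lambda^2(1-\kappa)}{\bar a^2}\,\tf_{\bar z}+\frac qa\,N.
\]
Hence
\[
D\mathcal R(v)=D\tf\Big(\frac{\frac12\Sch f\,v-\lambda^2(1-\kappa)\bar v}{a^2}\Big)+2\Re\Big(\frac{qv}a\Big)N.
\]
The two terms are orthogonal, and therefore
\[
\frac{\|D\mathcal R(v)\|^2}{(1+\|\mathcal R\|^2)^2}=\frac{e^{2\sg}\lambda^4}{\{|a|^2(1+\|\mathcal R\|^2)\}^2}\,\mathcal Q(v).
\]
The zeros of $a$ are nowhere dense because $a_{\bar z}\ne0$. Near such a zero $\mathcal R=\tf+X/\|X\|^2$, where $X=e^{-2\sg}D\tf(\bar a)$ is real-analytic and small. It follows that $\mathcal R/\|\mathcal R\|^2$ is real-analytic there, and that $|a|^2(1+\|\mathcal R\|^2)$ tends to $e^{2\sg}$ at the zero. The assertion thus extends to the zeros of $a$ by continuity.
\end{proof}

\section{The Sharp Dilatation and Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

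Put $\tau=\beta+(1+t)\kappa$. The hypothesis \eqref{eq:hyp} says that $\tau\le t$, and part (a) asserts that $\mu_{\tF}(1/\bar z)\le\tau(z)$. Note that $\beta\le t$ and $\kappa\le\frac12$, so both lemmas apply.

Since $z\mapsto1/\bar z$ preserves angles, we may take $M^2$ and $m^2$ to be the maximum and minimum of $\mathcal Q$ on $|v|=1$. There the first term of \eqref{eq:Q} ranges between $(1-\kappa-\beta)^2$ and $(1-\kappa+\beta)^2$. By \eqref{eq:gauss}, the second ranges between $0$ and $4\kappa\omega^2$. Thus
\[
m\ge1-\kappa-\beta=1+t\kappa-\tau\ge0,
\]
and by Lemma \ref{lem:gradient},
\begin{align*}
M^2&\le(1-\kappa+\beta)^2+4(1+t)\kappa\\
&\le(1-\kappa+\beta)^2+4(1+t)\kappa\,(1+\beta+t\kappa)\\
&=\{1-\kappa+\beta+2(1+t)\kappa\}^2=(1+t\kappa+\tau)^2.
\end{align*}
Consequently
\begin{equation}\label{eq:mu}
\frac{M-m}{M+m}\le\frac{\tau}{1+t\kappa}\le\tau,
\end{equation}
which proves (a).

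If $t<1$ then
\[
\beta+2\kappa\le\frac{2\tau}{1+t}\le\frac{2t}{1+t}<1.
\]
So \eqref{eq:cdo} holds with $2t/(1+t)$ in place of $t$, and $\tF$ is continuous and injective by Theorem \ref{thm:cdo}. It is conformal in $\D$, and outside $\overline\D$ we have $M/m\le\frac{1+t}{1-t}$ by \eqref{eq:mu}. This proves (b).

For (c), fix $0<t<1$ and $0\le c\le1$. Let $\gamma>0$ be small and define $\alpha>0$ by $\alpha^2=1+t-(1+2c)\gamma^2$. With $\zeta=\log\frac{1+z}{1-z}$ and a real number $\vartheta$, take
\[
h'=\tfrac12e^{i\vartheta}e^{(\alpha+i\gamma)\zeta}\zeta',\qquad g'=\tfrac12e^{i\vartheta}e^{(\alpha-i\gamma)\zeta}\zeta'.
\]
Write $y=\Im\zeta\in(-\frac\pi2,\frac\pi2)$ and $T=\tanh\gamma y$. Then
\[
\sg=\alpha\Re\zeta+\log\cosh\gamma y+\log|\zeta'|,\qquad \lambda=\frac{|\zeta'|}{2\cos y},\qquad S\zeta=\tfrac12\zeta'^2,
\]
and the chain rule for the Schwarzian gives
\[
\beta=\big|\beta_0-2\gamma^2T^2-2i\alpha\gamma T\big|\cos^2y,\qquad \kappa=\gamma^2(1-T^2)\cos^2y,
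\]
where $\beta_0=\alpha^2+\gamma^2-1=t-2c\gamma^2$. For small $\gamma$ we have $2\gamma^2T^2\le\beta_0$ and $2\alpha\gamma|T|\le2\alpha\gamma^2|y|\le\beta_0|\tan y|$. Hence $\beta\le\beta_0$ and $\beta+2c\kappa\le t$. In other words,
\[
|\Sch f|+c\,e^{2\sg}|K|\le2t\lambda^2\quad\text{in }\D.
\]

At the origin $\beta=\beta_0$, $\kappa=\gamma^2$ and $\omega=\alpha$. Each term of \eqref{eq:Q} takes its maximum and its minimum in perpendicular directions. Varying $\vartheta$ multiplies $\tf_z$, and hence $q$, by a unimodular constant without changing $\sg$. So we can choose $\vartheta$ to make the two maxima occur in the same direction. Then
\[
M=\sqrt{\alpha^4+4\alpha^2\gamma^2}=1+t+(1-2c)\gamma^2+O(\gamma^4),\qquad m=1-t-(1-2c)\gamma^2,
\]
so that
\[
\mu_{\tF}(\infty)=t+(1-2c)\gamma^2+O(\gamma^4).
\]
Taking $c=1$ and letting $\gamma\to0$ proves the first assertion of (c). Taking $c<\frac12$ proves the second. This completes the proof of Theorem \ref{thm:sharp}.

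\subsection*{Remark} By \eqref{eq:mu}, when $0<t<1$ the dilatation $\frac{1+t}{1-t}$ can be attained only at reflections of flat points of $\Sigma$. The example shows that the coefficient $\frac{1+t}2$ is asymptotically best possible as $t\to0$. We have not determined the best coefficient for fixed $t$.

\section{Collars and Corrugations}\label{sec:corrugations}

From now on $\tf$ is any lift that is continuous and injective on $\overline\D$. We write $\overline\Sigma=\tf(\overline\D)$ and $\partial\Sigma=\tf(\partial\D)$, and we let $N$ be either of the two unit normal fields. Define
\[
\Psi(z,s)=\tf(z)+s\,e^{\sg(z)}N(z),\qquad z\in\D,\ s\in\mathbb R.
\]

\begin{lemma}\label{lem:collar}
Given $0<\eta<1$, there is a positive continuous function $\rho$ on $\D$ such that the following hold whenever $|s|<\rho(z)$.
\begin{parts}
\item[$(i)$] $(1-\eta)\|X\|\le e^{-\sg(z)}\|D\Psi(z,s)X\|\le(1+\eta)\|X\|$ for all $X\in\mathbb C\times\mathbb R$.
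\item[$(ii)$] $\tf(z)$ is the unique point of $\overline\Sigma$ nearest to $\Psi(z,s)$.
\item[$(iii)$] $\|\Psi(z,s)-\tf(z)\|\le\frac12\operatorname{dist}(\tf(z),\partial\Sigma)$.
\end{parts}
If $\tf$ extends to a $k$-quasiconformal homeomorphism of $\RR$, one can take $\rho=\rho_0(1-|z|^2)$, where $\rho_0\in(0,1]$ depends only on $k$ and $\eta$.
\end{lemma}

\begin{proof}
Call a lift $F$ \emph{normalized} if it is continuous and injective on $\overline\D$, with $F(0)=0$ and $\|DF(0)\|=1$. Let $\mathcal K$ be a family of normalized lifts that is compact under uniform spherical convergence on $\overline\D$. We claim that there is a constant $A$ such that each $F\in\mathcal K$, with unit normal $n$ at $0$, satisfies
\begin{equation}\label{eq:A}
\|D^2F(0)\|\le A,\qquad |\langle F,n\rangle|\le A\|F\|^2\ \text{ wherever }F\ne\infty,\qquad \|F\|\ge1/A\ \text{ on }\partial\D.
\end{equation}
Indeed, by compactness and harmonicity $\|D^2F\|\le A_1$ on $|\zeta|\le\frac12$, for some $A_1\ge2$. For $|\zeta|\le1/A_1$ Taylor's formula gives $\|F(\zeta)\|\ge\frac12|\zeta|$ and $|\langle F(\zeta),n\rangle|\le\frac12A_1|\zeta|^2$. For $1/A_1\le|\zeta|\le1$, compactness and injectivity give a positive lower bound for $\|F(\zeta)\|$. These facts imply \eqref{eq:A}.

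For $z\in\D$ consider the normalized lift
\[
F^z(\zeta)=\lambda(z)e^{-\sg(z)}\Big\{\tf\Big(\frac{\zeta+z}{1+\bar z\zeta}\Big)-\tf(z)\Big\}.
\]
Suppose that $F^z$ satisfies \eqref{eq:A} and that
\begin{equation}\label{eq:s}
\lambda(z)|s|<\frac{\eta}{2A+2}.
\end{equation}
The similarity in the definition of $F^z$ carries $\Psi(z,s)$ to $\lambda(z)s\,n$, where $n=N(z)$. Thus $(ii)$ and $(iii)$ follow from the second and third parts of \eqref{eq:A}. The first part gives $\|\nabla\sg(z)\|+\|DN(z)\|\le(2A+2)\lambda(z)$. Since $e^{-\sg}D\Psi$ is the sum of a linear isometry and $s(N\,d\sg+dN)$, we obtain $(i)$.

For each $r<1$ the lifts $F^z$ with $|z|\le r$ form a compact family. So \eqref{eq:s} gives an admissible range of $s$ that is uniform on compact subsets of $\D$, and $\rho$ exists.

For the last assertion it suffices to show that the family $\mathcal K_k$ of normalized lifts with $k$-quasiconformal extensions to $\RR$ is compact, since this family contains every $F^z$. Take such extensions $E_j$ and put $\widehat E_j=E_j/\|E_j(\frac12)\|$. We may assume that $\widehat E_j(\frac12)$ converges, necessarily to a unit vector. By the convergence property of quasiconformal mappings \cite[Theorem 3.2]{gm}, a subsequence either converges uniformly to a $k$-quasiconformal homeomorphism $\widehat E$, or converges to a constant locally uniformly off a single point.

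In the second case the constant is finite, because one of the points $0$, $\frac12$ is not exceptional. Apply the maximum principle on a circle $|z|=r\in(\frac12,1)$ that misses the exceptional point. It shows that $\widehat E_j(0)$ and $\widehat E_j(\frac12)$ have the same limit, which is false. So the first case occurs. Applying the maximum principle on circles that miss $\widehat E^{-1}(\infty)$, we see that $F=\widehat E|_\D$ is finite and harmonic, and conformal wherever its differential is nonzero. It is also injective.

It remains to recall why an injective mapping of this kind has no branch points; compare \cite{osserman}. At a branch point, say the origin, translate and rotate so that $F_1+iF_2=bz^p(1+O(|z|))$ with $b\ne0$ and $p\ge2$. Extracting a $p$th root gives a $C^1$ local coordinate $\zeta$ in which $F_1+iF_2=b\zeta^p$. On a small circle about $\zeta=0$ the function $F_3(e^{2\pi i/p}\zeta)-F_3(\zeta)$ has mean zero, so it vanishes somewhere. This contradicts injectivity. Thus $F$ is a lift. In particular, the norms of the differentials of $\widehat E_j|_\D$ at $0$ have a positive limit, and so the $E_j|_{\overline\D}$ converge along the subsequence to a member of $\mathcal K_k$.
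\end{proof}

Let $\Omega=\{(z,s):|s|<\rho(z)\}$. By $(i)$ and $(ii)$, $\Psi$ is a real-analytic diffeomorphism of $\Omega$ onto an open set, and $\Psi(z,s)\in\overline\Sigma$ only when $s=0$. Moreover,
\begin{equation}\label{eq:boundary}
\Psi(z,s)\to\tf(\zeta)\quad\text{as }z\to\zeta\in\partial\D,\ (z,s)\in\Omega.
\end{equation}
If $\tf(\zeta)$ is finite this is immediate from $(iii)$. If $\tf(\zeta)=\infty$, fix a finite point $w_1\in\partial\Sigma$ and note that $(iii)$ gives $\|\Psi(z,s)-w_1\|\ge\frac12\|\tf(z)-w_1\|$.

\medskip

Next we choose the conformal structures that the corrugations are to produce. For $\phi$ analytic in $\D$ let $\|\phi\|=\sup(1-|z|^2)^2|\phi(z)|$, and for $\mu\in L^\infty(\D)$ let
\[
\Pi\mu(z)=\frac3\pi\iint_\D\frac{\overline{\mu(\zeta)}}{(1-z\bar\zeta)^4}\,dA(\zeta).
\]
Put $c_0=10^{-5}$ and $\mathcal B=\{\phi:\|\phi\|\le c_0\}$. Under locally uniform convergence $\mathcal B$ is a compact convex set. For $\phi\in\mathcal B$ define
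\begin{gather*}
\chi(z)=\phi(z)+\int_0^1(12-6x)\phi(xz)\,dx,\\
H_\phi(z)=40c_0+2(1-|z|^2)^2\Re\{z^2\chi(z)\},\qquad \mu_\phi(z)=z^2H_\phi(z).
\end{gather*}
The function $\mu_\phi$ is a variant of the Beltrami coefficient of Ahlfors and Weill. It is arranged so that it stretches only in the radial direction.

\begin{lemma}\label{lem:section}
For $\phi\in\mathcal B$ we have $20c_0\le H_\phi\le60c_0$ and $\|\nabla H_\phi\|\le C_0\lambda$, with $C_0$ an absolute constant. Furthermore, $\Pi\mu_\phi=\phi$.
\end{lemma}

\begin{proof}
The bounds follow from $\|\chi\|\le10\|\phi\|$ and Cauchy's estimate. If $\phi=\sum a_nz^n$, then $\chi=\sum b_nz^n$ with
\[
b_n=\Big(1+\frac{12}{n+1}-\frac6{n+2}\Big)a_n=\frac{(n+4)(n+5)}{(n+1)(n+2)}\,a_n.
\]
Now
\[
\overline{\mu_\phi(\zeta)}=40c_0\bar\zeta^2+(1-|\zeta|^2)^2\big\{|\zeta|^4\chi(\zeta)+\bar\zeta^4\overline{\chi(\zeta)}\big\},
\]
and the kernel of $\Pi$ is $\sum\binom{n+3}3z^n\bar\zeta^n$. On integrating over circles, only the term containing $|\zeta|^4\chi$ survives. The $n$th coefficient of $\Pi\mu_\phi$ is therefore
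\[
3\binom{n+3}3b_n\int_0^1(1-x)^2x^{n+2}\,dx=\frac{(n+1)(n+2)}{(n+4)(n+5)}\,b_n=a_n.\qedhere
\]
\end{proof}

In what follows, $O(\eta)$ denotes a quantity bounded by an absolute constant times $\eta$. For forms the bound is taken relative to $|dz|$ or $|dz|^2$.

\begin{lemma}\label{lem:corrugation}
There is an absolute constant $\eta_1\in(0,\frac1{20})$ with the following property. Let $0<\eta\le\eta_1$ and let $\rho$ be positive and continuous on $\D$. Then for each $\phi\in\mathcal B$ there are real-analytic functions $V=V_\phi\colon\D\to\mathbb C$ and $\delta=\delta_\phi\colon\D\to\mathbb R$ such that:
\begin{parts}
\item[$(i)$] $\|DV-{\rm Id}\|\le\frac15$, $\|\nabla\delta\|\le\frac15$, and $|V(z)-z|\le\frac12(1-|z|)$;
\item[$(ii)$] $0<2\delta<\rho\circ V$, and if $\rho=\rho_0(1-|z|^2)$ with $\rho_0\le1$, then also $\delta\ge\frac\eta6\,\rho\circ V$;
\item[$(iii)$] $|dV|^2+d\delta^2=(1-|\mu_\phi|)^{-2}|dz+\mu_\phi\,d\bar z|^2+O(\eta)$;
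\item[$(iv)$] at each point, $V$, $\delta$ and their first derivatives depend continuously on $\phi\in\mathcal B$.
\end{parts}
\end{lemma}

\begin{proof}
We begin with the profile of the corrugation. Write $z=re^{i\theta}$, $H=H_\phi$, and
\[
T=\frac{1+r^2H}{1-r^2H},\qquad b=\sqrt{2H+r^2H^2}.
\]
For $\ell\in\mathbb R$ put
\[
p_1(z,\ell)=\frac{2H}{1-r^2H}-\frac{2Tb^2\cos^2\ell}{1+r^2b^2\cos^2\ell},\qquad p_2(z,\ell)=\frac{2Tb\cos\ell}{1+r^2b^2\cos^2\ell}.
\]
These functions are real-analytic on $\D\times\mathbb R$, and $|p_j|\le\frac1{10}$ because $H\le60c_0$. They are chosen so that
\begin{equation}\label{eq:profile}
1+r^2p_1+irp_2=T\,\frac{1+irb\cos\ell}{1-irb\cos\ell}.
\end{equation}
Since $1+r^2b^2=(1+r^2H)^2$, the mean of the right-hand side over a period in $\ell$ is
\[
T\Big(\frac2{\sqrt{1+r^2b^2}}-1\Big)=1.
\]
Thus $p_1$ and $p_2$ have mean zero for $r>0$, and by continuity for $r=0$. Their primitives $P_j(z,\ell)=\int_0^\ell p_j(z,x)\,dx$ are therefore $2\pi$-periodic in $\ell$, with $|P_j|\le\frac\pi{10}<\frac13$. Each $P_j$ is a fixed smooth function of $(r^2,H,\ell)$, so Lemma \ref{lem:section} gives $\|\nabla_zP_j\|\le C_1\lambda$ with $C_1$ absolute.

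We now choose the amplitude and the phase, independently of $\phi$. For $0\le x<1$ let
\[
\Gamma_0(x)=\max\Big\{\frac{1-|\zeta|^2}{\rho(\zeta)}:\ |\zeta|\le\frac{1+\sqrt x}2\Big\}.
\]
Take a power series $\Gamma$ with nonnegative coefficients, convergent for $|x|<1$, such that $\Gamma\ge\max(1,\Gamma_0)$ on $[0,1)$. For example, with $x_j=1-2^{-j}$ and $n_j$ increasing fast enough, one can use
\[
\Gamma(x)=1+\Gamma_0(x_1)+\sum_{j\ge1}\Gamma_0(x_{j+1})(x/x_j)^{n_j}.
\]
When $\rho=\rho_0(1-|z|^2)$ we take $\Gamma\equiv1/\rho_0$ instead. Define
\[
\varepsilon=\eta\int_{r^2}^1\frac{dx}{\Gamma(x)},
\]
and define the phase $\ell=\ell(z)$ by $\ell(0)=0$ and $d\ell=r\,dr/\varepsilon$. Both are analytic functions of $r^2$, and
\begin{equation}\label{eq:eps}
0<\varepsilon\le\frac{\eta(1-r^2)}{\Gamma(r^2)}\le\eta(1-r^2),\qquad \|\nabla\varepsilon\|\le2\eta.
\end{equation}

Set
\[
V(z)=z\{1+\varepsilon P_1(z,\ell(z))\},\qquad \delta(z)=\varepsilon\{1+P_2(z,\ell(z))\}.
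\]
Property $(iv)$ is clear. When we differentiate, every term in which the derivative falls on $\varepsilon$, on the first argument of $P_j$, or on the factor $z$ in $z\varepsilon P_1$ is $O(\eta)$, by \eqref{eq:eps}. Hence
\[
dV=e^{i\theta}\{(1+r^2p_1)\,dr+ir\,d\theta\}+O(\eta),\qquad d\delta=rp_2\,dr+O(\eta).
\]
For small $\eta$ these formulas, together with $|V-z|\le\frac13\varepsilon$, give $(i)$. By \eqref{eq:profile} they also give
\[
|dV|^2+d\delta^2=T^2dr^2+r^2d\theta^2+O(\eta).
\]
This is $(iii)$, because $dz+\mu_\phi\,d\bar z=e^{i\theta}\{(1+r^2H)\,dr+i(1-r^2H)r\,d\theta\}$.

Finally, $(i)$ shows that $|V|\le\frac12(1+r)$ and that the ratio $(1-|V|^2)/(1-r^2)$ lies between $\frac14$ and $4$. Since $\frac23\varepsilon\le\delta\le\frac43\varepsilon$,
\[
\delta\le\frac{4\eta}3\,\frac{1-r^2}{\Gamma_0(r^2)}\le\frac{16\eta}3\,\rho(V)<\frac12\rho(V).
\]
When $\rho=\rho_0(1-|z|^2)$ we have $\varepsilon=\eta\rho_0(1-r^2)$, and so $\delta\ge\frac\eta6\rho(V)$. This proves $(ii)$.
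\end{proof}

By $(i)$ and the convexity of $\D$, the mapping $V$ is an injective local diffeomorphism. It maps $\D$ properly into $\D$, hence onto $\D$. It is $\frac32$-quasiconformal and extends continuously by the identity on $\partial\D$.

\section{Definition of the Conformal Extension and Proof of Theorem \ref{thm:conformal}, Part (a)}\label{sec:conformal}

We recall some standard facts about the Beltrami equation; see \cite{ahlfors:lectures} and \cite[Chapter 5]{aim}. Let $\mu\in L^\infty(\D)$ with $\|\mu\|_\infty<1$, and set $\mu=0$ outside $\D$. There is a unique quasiconformal homeomorphism $w^\mu$ of $\mathbb C$ with Beltrami coefficient $\mu$ and with $w^\mu(z)=z+O(1/z)$ at infinity. The function $w^{s\mu}(z)$ is holomorphic in the complex parameter $s$, and
\begin{equation}\label{eq:variation}
w^{s\mu}(z)=z-\frac s\pi\iint_\D\frac{\mu(\zeta)}{\zeta-z}\,dA(\zeta)+O(|s|^2).
\end{equation}
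If $\mu_j\to\mu$ pointwise and $\sup_j\|\mu_j\|_\infty<1$, then $w^{\mu_j}\to w^\mu$ uniformly. If $\mu$ is real-analytic in $\D$, then $w^\mu$ is a real-analytic diffeomorphism there. The last fact follows from Gauss's theorem on isothermal coordinates, since two homeomorphic solutions differ locally by a conformal mapping.

We use the Bers mapping in the form
\[
\Phi(\mu)(z)=-\tfrac12\,z^{-4}\,\overline{Sw^\mu(1/\bar z)},\qquad z\in\D.
\]
This is analytic in $\D$, and $\|\Phi(\mu)\|\le3$ by the Kraus-Nehari bound for univalent functions \cite{nehari}. For $\mu\ne0$ and fixed $z$, the function
\[
s\longmapsto(1-|z|^2)^2\,\overline{\Phi(s\mu/\|\mu\|_\infty)(z)}
\]
is holomorphic and bounded by $3$ on $|s|<1$, and it vanishes at $0$. Differentiating \eqref{eq:variation} three times in $z$ shows that its derivative at $0$ is $(1-|z|^2)^2\overline{\Pi\mu(z)}/\|\mu\|_\infty$. Schwarz's lemma then gives
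\begin{equation}\label{eq:bers}
\|\Pi\mu\|\le3\|\mu\|_\infty,\qquad \|\Phi(\mu)-\Pi\mu\|\le6\|\mu\|_\infty^2.
\end{equation}

\begin{lemma}\label{lem:graph}
There is an absolute constant $\eta\in(0,\eta_1]$ with the following property. Let $\rho$ be the function given by Lemma \ref{lem:collar} for this $\eta$. Then there are a real-analytic function $\psi$ on $\D$, with $0<2\psi<\rho$ and $\|\nabla\psi\|\le1$, and a real-analytic $2$-quasiconformal diffeomorphism $W$ of $\D$, extending continuously by the identity on $\partial\D$, such that
\[
z\longmapsto\Psi\big(W(z),\psi(W(z))\big)
\]
is a conformal immersion of $\D$. If $\rho=\rho_0(1-|z|^2)$ with $\rho_0\le1$, then $\psi\ge\frac\eta6\rho$.
\end{lemma}

\begin{proof}
For $\phi\in\mathcal B$ let $Y_\phi=\Psi(V_\phi,\delta_\phi)$. By Lemma \ref{lem:collar}$(i)$ and Lemma \ref{lem:corrugation}, this is a real-analytic immersion of $\D$, with
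\[
e^{-2\sg\circ V_\phi}\|dY_\phi\|^2=(1-|\mu_\phi|)^{-2}|dz+\mu_\phi\,d\bar z|^2+O(\eta).
\]
Every Riemannian metric on $\D$ is a positive multiple of $|dz+\nu\,d\bar z|^2$ for a unique $\nu$ with $|\nu|<1$, and $\nu$ is a real-analytic function of the coefficients of the metric. Let $\nu_\phi$ correspond to $\|dY_\phi\|^2$. Then $\nu_\phi$ is real-analytic in $\D$, it depends continuously on $\phi$ at each point, and $\nu_\phi-\mu_\phi=O(\eta)$. We fix the absolute constant $\eta$ so that
\[
\|\nu_\phi-\mu_\phi\|_\infty\le c_0/6,\qquad\text{whence}\qquad\|\nu_\phi\|_\infty\le61c_0.
\]

Consider the mapping $\phi\mapsto\phi-\Phi(\nu_\phi)$ on $\mathcal B$. By Lemma \ref{lem:section} and \eqref{eq:bers},
\[
\|\phi-\Phi(\nu_\phi)\|\le\|\Pi(\mu_\phi-\nu_\phi)\|+\|\Pi\nu_\phi-\Phi(\nu_\phi)\|\le\tfrac12c_0+6(61c_0)^2<c_0.
\]
So it takes $\mathcal B$ into itself. It is continuous for locally uniform convergence. Indeed, if $\phi_j\to\phi$ then $\nu_{\phi_j}\to\nu_\phi$ pointwise, so $w^{\nu_{\phi_j}}\to w^{\nu_\phi}$ uniformly, and the Schwarzians converge outside $\overline\D$. By the Schauder-Tychonoff theorem there is a fixed point $\phi$, and for this $\phi$ we have $\Phi(\nu_\phi)=0$.

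The mapping $w=w^{\nu_\phi}$ is then a M\"obius transformation outside $\overline\D$, and by its normalization it is the identity there. Hence $w$ is a real-analytic diffeomorphism of $\D$ onto itself that fixes $\partial\D$ pointwise. The metrics $|dw|^2$ and $\|dY_\phi\|^2$ are proportional, so $Y_\phi\circ w^{-1}$ is conformal. Put
\[
W=V_\phi\circ w^{-1},\qquad \psi=\delta_\phi\circ V_\phi^{-1}.
\]
Then $Y_\phi\circ w^{-1}=\Psi(W,\psi\circ W)$. The dilatation of $W$ is at most $\frac32\cdot\frac{1+61c_0}{1-61c_0}<2$, and the estimates for $\psi$ follow from parts $(i)$ and $(ii)$ of Lemma \ref{lem:corrugation}.
\end{proof}

We can now define the extension:
\begin{equation}\label{eq:G}
G(z)=\begin{cases}\tf(z),& z\in\overline\D,\\ \Psi\big(W(1/\bar z),\psi(W(1/\bar z))\big),& z\in\CC\setminus\overline\D.\end{cases}
\end{equation}
By Lemma \ref{lem:graph} it is a real-analytic conformal immersion off $\partial\D$. It is injective because $\Psi$ is injective on $\Omega$ and $\Psi(z,s)\notin\overline\Sigma$ for $0<s<\rho(z)$. It is continuous at the points of $\partial\D$ by \eqref{eq:boundary}, since $W$ is the identity there. This proves part (a) of Theorem \ref{thm:conformal}.

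\section{Extension to Space and Proof of Theorem \ref{thm:conformal}, Part (b)}\label{sec:space}

Let $\mathcal E$ be a homeomorphism of $\RR$ that extends $\tf$. It carries the two sides of $\D$ to the two sides of $\Sigma$. We choose the sign of $N$ so that the upper side of $\D$ goes to the side $s>0$ of the collar. If $\mathcal E$ is $k$-quasiconformal we take $\rho=\rho_0(1-|z|^2)$ in Lemma \ref{lem:collar}. Let $\psi$, $W$ and $G$ be as in the preceding section.

The plan is to map the closed upper half-space onto the region
\[
L=\overline\Sigma\cup\{\Psi(z,s):0<s\le\psi(z)\}
\]
between the two sheets of $G(\CC)$, and to use $\mathcal E$ to fill in the rest. To make room for $L$, define $\mathcal C$ on $\RR\setminus\overline\Sigma$ by
\[
\mathcal C(\Psi(z,s))=\Psi\big(z,\psi(z)+\tfrac12s\big)\quad\text{for }0<s\le2\psi(z),
\]
and let $\mathcal C$ be the identity elsewhere. This is a bijection onto $\RR\setminus L$. By \eqref{eq:boundary}, the set where the first formula applies is relatively closed. Its relative boundary is the surface $s=2\psi(z)$, on which the two definitions agree. So $\mathcal C$ is continuous, and it is a homeomorphism by invariance of domain.

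Let $O_\theta$ be the M\"obius transformation of $\RR$ that fixes $\partial\D$ pointwise and rotates about it through the angle $\theta$, with $\D$ moving upward for small $\theta>0$. Then $(z,\theta)\mapsto O_\theta(z)$ is a conformal diffeomorphism from $\D\times(\mathbb R/2\pi\mathbb Z)$, with the metric
\begin{equation}\label{eq:toroidal}
4\lambda^2|dz|^2+d\theta^2,
\end{equation}
onto $\RR\setminus\partial\D$. (After a M\"obius transformation that straightens $\partial\D$, these are cylindrical coordinates.) We have $O_\pi(z)=1/\bar z$, and $O_\theta(z)$ tends to a point $\zeta\in\partial\D$ if and only if $z$ does. Define $\mathcal G=\tf$ on $\partial\D$, and
\[
\mathcal G(O_\theta(z))=\begin{cases}\Psi\big(z,\theta\psi(z)/\pi\big),&0\le\theta\le\pi,\\ \mathcal C\big(\mathcal E(O_{2\theta-2\pi}(z))\big),&\pi<\theta<2\pi.\end{cases}
\]
Thus $\mathcal G$ maps the closed upper half-space bijectively onto $L$, and the open lower half-space bijectively onto $\RR\setminus L$.

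We check that $\mathcal G$ is continuous along $\CC$. Let $z\to z_0\in\D$. As $\theta$ decreases to $\pi$, the point $\mathcal E(O_{2\theta-2\pi}(z))$ approaches $\tf(z_0)$ from the side $s>0$, so its image under $\mathcal C$ tends to $\Psi(z_0,\psi(z_0))$. As $\theta$ increases to $2\pi$, it approaches $\tf(z_0)$ from the side $s<0$, where $\mathcal C$ is the identity. Both limits agree with the first formula.

At a point $\zeta\in\partial\D$, continuity from the closed upper half-space follows from \eqref{eq:boundary}. From the lower half-space we need only see that $\mathcal C(y_j)\to\tf(\zeta)$ when $y_j=\Psi(z_j,s_j)\to\tf(\zeta)$ with $0<s_j\le2\psi(z_j)$. The $z_j$ cannot accumulate in $\D$, since $\Psi(\Omega)$ misses $\partial\Sigma$. So $z_j\to\zeta$ by \eqref{eq:boundary} and the injectivity of $\tf$, and \eqref{eq:boundary} gives the conclusion. Being a continuous bijection of $\RR$, the mapping $\mathcal G$ is a homeomorphism.

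Suppose now that $\mathcal E$ is $k$-quasiconformal. Then $\frac16\eta\rho_0\le\lambda\psi\le1$ and $\|\nabla\psi\|\le1$. For $s=\theta\psi(z)/\pi$ and $0<\theta<\pi$, it follows that $|dz|^2+ds^2$ is comparable to $\lambda^{-2}$ times the metric \eqref{eq:toroidal}, with constants depending only on $k$. By Lemma \ref{lem:collar}$(i)$, the dilatation of $\mathcal G$ in the upper half-space is therefore bounded in terms of $k$.

In the lower half-space $\mathcal G$ is the composition of the doubling of $\theta$, which has linear dilatation $2$, with $\mathcal E$ and $\mathcal C$. Off the surface $s=2\psi(z)$ the mapping $\mathcal C$ is smooth, and its dilatation is bounded by an absolute constant, again by Lemma \ref{lem:collar}$(i)$ and $\|\nabla\psi\|\le1$. Relatively closed sets of $\sigma$-finite area are removable for quasiconformal homeomorphisms in space \cite[Theorem 35.1]{vaisala}. Applying this to that surface and then to $\CC$, we find that $\mathcal G$ is quasiconformal on $\RR$, with a bound depending only on $k$.

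It remains to put in the reparametrization. Let $W^*$ be the identity on $\overline\D$, and let $W^*(z)=1/\overline{W(1/\bar z)}$ outside. This is a $2$-quasiconformal homeomorphism of $\CC$. By a theorem of Ahlfors \cite{ahlfors:ext}, every quasiconformal homeomorphism of $\CC$ extends to one of $\RR$, with dilatation bounded in terms of the original dilatation. Let $\widehat W$ be such an extension of $W^*$. For $|z|>1$ we have $W^*(z)=O_\pi(W(1/\bar z))$, so comparison with \eqref{eq:G} shows that $\mathcal G\circ\widehat W$ agrees with $G$ on $\CC$. It is a homeomorphism of $\RR$, and it is $k'$-quasiconformal when $\mathcal E$ is $k$-quasiconformal. This completes the proof of Theorem \ref{thm:conformal}.

\subsection*{Remarks} When $f$ is analytic and $f(\D)$ is a bounded quasidisk, Theorem \ref{thm:conformal} produces a quasisphere that contains $f(\D)$ and whose conformal welding along $f(\partial\D)$ is the identity. This is compatible with the planar theory because the second sheet leaves the plane.

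The constant $k'$ comes from the compactness argument in Lemma \ref{lem:collar} and is not explicit. We make no claim about its optimal size. Unlike $\tF$, the extension $G$ is neither explicit nor canonical.

\end{document}
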